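\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ffin}{\mathcal{F}_{\rm fin}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\title[A short derivation of the quintic NLS and excitations]{A short derivation of the 3D energy-critical nonlinear Schr\"odinger equation and of Bogoliubov excitations}
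\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Nam and Salzmann on $N$ bosons in $\R^3$ with a three-body interaction of range $N^{-\beta}$, $0<\beta<1/6$: the condensate follows the quintic NLS, and Bogoliubov's theory describes the wave function in norm. Both follow from one Duhamel estimate, with no a priori bound on the many-body dynamics. The proof gives better rates under weaker assumptions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the microscopic origin of the defocusing quintic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\partial_t\varphi=-\Delta\varphi+b_0|\varphi|^4\varphi,\qquad \varphi(0)=u_0,
\end{equation}
which is energy-critical on $\R^3$. Following the radial results of Bourgain \cite{Bou} and Grillakis \cite{Gri}, its global theory was established by Colliander, Keel, Staffilani, Takaoka and Tao. We use their result in the following form \cite[Theorem 1.1 and Corollary 1.2]{CKSTT}: if $b_0\ge0$ and $u_0\in H^3(\R^3)$, then \eqref{eq:NLS} has a unique global solution, and
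\begin{equation}\label{eq:CKSTT}
\sup_{t\ge0}\|\varphi(t)\|_{H^3}<\infty .
\end{equation}
Apart from textbook facts, this is the only result that we quote without proof.

The microscopic model consists of $N\ge3$ bosons, with wave function $\Psi_N(t)=e^{-itH_N}\Psi_{N,0}$ in the symmetric space $L^2_s(\R^{3N})$ and Hamiltonian
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N^2}\sum_{i<j<k}W(x_i,x_j,x_k).
\]
Here
\[
W(x,y,z)=V_N(x-y,x-z),\qquad V_N=N^{6\beta}V(N^\beta\,\cdot\,).
\]
Throughout, $0\le V\in C_c(\R^6)$ is such that $W$ is symmetric in its three variables. With $b_0=\frac12\int_{\R^6}V$ we then have
\begin{equation}\label{eq:W}
0\le W\le CN^{6\beta},\qquad \iint W(x,y,z)\dd y\dd z=2b_0 .
\end{equation}

The quintic NLS was obtained from such a model by T.~Chen and Pavlovi\'c \cite{CP} in one and two dimensions, and by X.~Chen and Holmer \cite{CH} on the three-dimensional torus for $\beta<1/9$. For $\beta=0$, X.~Chen \cite{Chen} proved a norm approximation in Fock space. Nam and Salzmann \cite{NS} proved both the NLS limit, with a rate, and the norm approximation for all $0<\beta<1/6$. Recently Triay and Visconti \cite{TV} treated the Gross--Pitaevskii case $\beta=1/2$, and noted that their method adapts to $\beta<1/2$. Their theorem concerns reduced density matrices, for $H^6$ data and potentials bounded below near the origin, and rests on a cubic renormalisation and a multi-scale localisation.

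Our aim is to prove the two main theorems of \cite{NS} by elementary means. We follow the scheme that Nam and Napi\'orkowski \cite{NN} used for pair interactions and quasi-free initial states, which builds on the work of Grillakis and Machedon \cite{GM}.

\section{Main results}

We fix a time $T>0$ and a function $u_0\in H^3(\R^3)$ with $\|u_0\|_{L^2}=1$. Constants $C$ may depend on $T$, $V$, $\beta$, $u_0$ and on the constant $C_0$ in the theorems, but not on $N$ or on $t\in[0,T]$. Since $T$ is arbitrary, $C$ can be replaced in the theorems by a continuous function $C_t$ of $t\ge0$.

\subsection{Convergence of reduced density matrices}

Let $\gamma^{(1)}_\Psi=N\Tr_{2\to N}|\Psi\rangle\langle\Psi|$ be the one-body density matrix of $\Psi\in L^2_s(\R^{3N})$.

\begin{theorem}[Convergence of reduced density matrices]\label{thm:1}
Let $0<\beta<1/6$ and $Q(0)=1-|u_0\rangle\langle u_0|$. If $\|\Psi_{N,0}\|=1$ and
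\[
\Tr\big(Q(0)\gamma^{(1)}_{\Psi_{N,0}}Q(0)\big)\le C_0,
\]
then for all $t\in[0,T]$,
\[
\Tr\Big|N^{-1}\gamma^{(1)}_{\Psi_N(t)}-|\varphi(t)\rangle\langle\varphi(t)|\Big|\le C\big(N^{-\beta}+N^{-(1-6\beta)/4}\big).
\]
\end{theorem}

This contains \cite[Theorem 1]{NS}, which assumes $u_0\in H^4$ and a bound on the larger quantity $\Tr\big((1-\Delta)Q(0)\gamma^{(1)}_{\Psi_{N,0}}Q(0)\big)$, and gives the rate $N^{-\alpha}$ for $\alpha<\min\{\beta/2,(1-6\beta)/4\}$.

\subsection{Norm approximation}

In the finer description, the condensate $u=u(t)$ solves the quintic Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_tu=hu,\quad u(0)=u_0,\qquad h=-\Delta+v,
\end{equation}
where
\[
v(x)=\frac12\iint W(x,y,z)|u(y)|^2|u(z)|^2\dd y\dd z .
\]
We set
\[
P=|u\rangle\langle u|,\qquad Q=1-P,\qquad \mu=\langle u,vu\rangle,\qquad \chi=\frac{2N+3}{3}\,\mu ,
\]
and usually omit the dependence on $t$ and $N$.

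The excitations live in the Fock space $\cF=\bigoplus_{n\ge0}L^2_s(\R^{3n})$. We use the standard notation $a^*(f)$, $a(f)$, $a_x^*$, $a_x$ and $\dG(A)$, with $a(f)$ antilinear in $f$. We write $\cN=\dG(1)$ and $\1^{\le m}=\1(\cN\le m)$, and $\Ffin$ for the vectors with finitely many nonzero components. Let $\cF_+(t)=\ker a(u(t))$ be the Fock space over $\{u(t)\}^\perp$. For $\Phi=(\psi_n)_{n\ge0}\in\cF$ put
\begin{equation}\label{eq:J}
J(t)\Phi=\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n:=\sum_{n=0}^N\frac{a^*(u(t))^{N-n}}{\sqrt{(N-n)!}}\,\psi_n .
\end{equation}
Splitting each tensor factor into $\mathbb Cu\oplus\{u\}^\perp$ shows that $J$ maps $\1^{\le N}\cF_+$ unitarily onto $L^2_s(\R^{3N})$, and that $\dG(Q)J=J\cN$ on $\cF_+$. This unitary is the inverse of the excitation map $U_N$ of \cite{LNSS}.

Let $\widetilde K_1$ and $\widetilde K_2$ have the kernels
\[
\widetilde K_1(x,y)=u(x)w(x,y)\overline{u(y)},\qquad \widetilde K_2(x,y)=u(x)w(x,y)u(y),
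\]
where $w(x,y)=\int W(x,y,z)|u(z)|^2\dd z$. Let $K_1=Q\widetilde K_1Q$ and $K_2=(Q\otimes Q)\widetilde K_2$. We identify kernels with operators. The Bogoliubov equation is
\begin{equation}\label{eq:Bog}
i\partial_t\Phi=\bH\Phi,\quad\Phi(0)=\Phi_0,\qquad \bH=\dG(h)+\bB,
\end{equation}
where
\[
\bB=\dG(K_1)+\bK+\bK^*,\qquad \bK=\frac12\iint K_2(x,y)a_x^*a_y^*\dd x\dd y .
\]

\begin{theorem}[Norm approximation]\label{thm:2}
Let $0<\beta<1/6$. Let $\Phi(t)$ solve \eqref{eq:Bog} with
\begin{equation}\label{eq:Phi0}
\Phi_0\in\cF_+(0),\qquad\|\Phi_0\|=1,\qquad\langle\Phi_0,\cN\Phi_0\rangle\le C_0,
\end{equation}
and let $\Psi_{N,0}=J(0)\Phi_0$. Then for all $t\in[0,T]$,
\[
\Big\|\Psi_N(t)-e^{i\int_0^t\chi(s)\dd s}J(t)\Phi(t)\Big\|^2\le CN^{-(1-6\beta)/3}.
\]
\end{theorem}

This contains \cite[Theorem 2]{NS}, which assumes $u_0\in H^4$ and a bound on $\langle\Phi_0,\dG(1-\Delta)\Phi_0\rangle$, and gives $N^{-\alpha}$ for $\alpha<(1-6\beta)/4$.

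\begin{remark}
In the arXiv version of \cite{NS} the theorem is printed with the phase $e^{-i\int\chi}$. This is a misprint. The proof there compares $\Phi$ with $e^{-i\int\chi}U_N\Psi_N$, which corresponds to the sign above.
\end{remark}

\subsection{Ideas of the proofs}

The small parameter is
\[
\eps=N^{3\beta-1/2}.
\]
We insert $e^{i\int\chi}J\Phi$ into the Schr\"odinger equation and show that the error is at most
\[
C\eps\|(\cN+1)^{3/2}\Phi\|+C\eps^2\|(\cN+1)^2\Phi\|.
\]
The error terms need not be listed. We expand the interaction in the projections $P$ and $Q$. The blocks with two factors $Q$ give $\bB$, and a single counting lemma bounds all blocks with more. This way of counting is due to Pickl \cite{Pickl}; see also \cite{MPP}.

It remains to bound moments of $\cN$ along \eqref{eq:Bog}, uniformly in $N$. The flow of a quadratic Hamiltonian acts linearly on creation and annihilation operators, and it is well known that this controls all moments (see e.g.\ \cite{BPPS}). The bound is uniform because the \emph{time integral} of $K_2$ along the free flow is bounded in Hilbert--Schmidt norm, although $K_2$ itself is not. This mechanism goes back to \cite{GM} and is also used in \cite{NN}.

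The initial state has only one moment, so we cut it at $\cN\le M$. The cut is made once, at time zero, and both evolutions preserve the norm of the discarded part. Two choices of $M$ give the two theorems. The kinetic energy estimates of \cite{NS}, the bounds on time derivatives of the error terms, and the iteration over truncated dynamics are therefore not needed.

Finally, as in \cite{NS} (see also \cite{BDN}), we treat the Hartree equation as a perturbation of the NLS. We do so in the algebra $H^2$, where Gr\"onwall's lemma replaces the critical Strichartz theory.

\medskip
\noindent{\bf Organization of the paper.} Sections \ref{sec:Hartree} and \ref{sec:Bog} treat the two effective equations. The error is identified in Section \ref{sec:transf} and bounded in Section \ref{sec:bounds}. The theorems are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}.

\section{Quintic Hartree equation}\label{sec:Hartree}

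\begin{theorem}[Hartree dynamics]\label{thm:Hartree}
Equation \eqref{eq:Hartree} has a unique global solution $u\in C_tH^2\cap C^1_tL^2$. It satisfies $\|u(t)\|_{L^2}=1$ and, for $t\in[0,T]$,
\[
\|u(t)-\varphi(t)\|_{H^2}\le CN^{-\beta},\qquad \|u(t)\|_{L^\infty}+\|\partial_tu(t)\|_{L^2}\le C .
\]
\end{theorem}

\begin{proof}
The nonlinearity is
\[
\Lambda(f)=\frac12\iint V_N(y,z)\,|f(\cdot-y)|^2\,|f(\cdot-z)|^2f\dd y\dd z .
\]
The space $H^2(\R^3)$ is an algebra with a translation-invariant norm, and $\|f(\cdot-y)-f\|_{H^2}\le|y|\,\|f\|_{H^3}$. Since $V_N$ has mass $2b_0$ and is supported in a ball of radius $CN^{-\beta}$,
\begin{align}
\|\Lambda(f)-\Lambda(g)\|_{H^2}&\le C\big(\|f\|_{H^2}+\|g\|_{H^2}\big)^4\|f-g\|_{H^2},\label{eq:Lip}\\
\|\Lambda(f)-b_0|f|^4f\|_{H^2}&\le CN^{-\beta}\|f\|_{H^3}^5 .\label{eq:cons}
\end{align}
By \eqref{eq:Lip} and the contraction principle there is a unique local solution, which continues as long as its $H^2$ norm stays bounded. Its $L^2$ norm is conserved because $v$ is real.

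For $|\alpha|\le2$, the Leibniz rule and the Cauchy--Schwarz inequality in $y$ and in $z$ give
\[
\|\partial^\alpha\Lambda(f)\|_{L^2}\le C\|V_N\|_{L^\infty}\sum_{\alpha_1+\dots+\alpha_5=\alpha}\ \prod_{j=1}^5\|\partial^{\alpha_j}f\|_{L^2}\le CN^{6\beta}\|f\|_{L^2}^4\|f\|_{H^2},
\]
where we used $\|\nabla f\|_{L^2}^2\le\|f\|_{L^2}\|f\|_{H^2}$. By Gr\"onwall's lemma the solution is therefore global for each $N$.

As long as $\|u-\varphi\|_{H^2}\le1$, Duhamel's formula with \eqref{eq:CKSTT}, \eqref{eq:Lip} and \eqref{eq:cons} yields
\[
\|u(t)-\varphi(t)\|_{H^2}\le CN^{-\beta}+C\int_0^t\|u(s)-\varphi(s)\|_{H^2}\dd s,
\]
and hence $\|u(t)-\varphi(t)\|_{H^2}\le CN^{-\beta}$. For large $N$ this is less than $1$, so by continuity it holds on all of $[0,T]$. The finitely many remaining $N$ are covered by enlarging $C$. The other two bounds follow from $H^2\subset L^\infty$ and the equation.
\end{proof}

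By Theorem \ref{thm:Hartree}, \eqref{eq:W} and Schur's test,
\begin{equation}\label{eq:Kop}
|\mu|+\|v\|_{L^\infty}+\|K_1\|+\|K_2\|+\|\widetilde K_2\|\le C,
\end{equation}
where $\|\cdot\|$ is the operator norm. We will also use the crude bound $\|K_2\|_\HS\le\|W\|_{L^\infty}$. It implies that, for every $n$-particle vector $\psi$,
\begin{equation}\label{eq:crude}
\|\dG(K_1)\psi\|+\|\bK\psi\|+\|\bK^*\psi\|\le CN^{6\beta}(n+1)\|\psi\| .
\end{equation}

\section{Bogoliubov equation}\label{sec:Bog}

By a solution of \eqref{eq:Bog} we mean a locally bounded map $t\mapsto\Phi(t)\in\cF$ whose components $\psi_n$ are continuous in $L^2$ and satisfy \eqref{eq:Bog} as distributions. This includes the solutions considered in \cite{LNS,NS}. After conjugation with the free evolution, the generator is bounded on each sector and each component is $C^1$ in time. This justifies all the differentiations below.

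\begin{theorem}[Bogoliubov dynamics]\label{thm:Bog}
For every $\Phi_0\in\cF$, equation \eqref{eq:Bog} has a unique solution $\Phi(t)=\cU(t)\Phi_0$. The map $\cU(t)$ is a linear isometry and sends $\cF_+(0)$ into $\cF_+(t)$. For all $\Phi_0\in\Ffin$, $t\in[0,T]$ and integers $k\ge0$,
\begin{equation}\label{eq:moments}
\|(\cN+1)^{k/2}\cU(t)\Phi_0\|\le C_k\|(\cN+1)^{k/2}\Phi_0\|,
\end{equation}
with $C_k$ independent of $N$.
\end{theorem}

The uniformity in $N$ comes from the following lemma.

\begin{lemma}[Kernel estimate]\label{lem:kernel}
Let $B(r)=e^{-ir\Delta}K_2(r)e^{-ir\Delta}$. Then
\[
\Big\|\int_t^sB(r)\dd r\Big\|_\HS\le C\qquad\text{for all }s,t\in[0,T].
\]
\end{lemma}

\begin{proof}
The operator $\widetilde K_2-K_2$ has rank at most two, so its Hilbert--Schmidt norm is bounded by \eqref{eq:Kop}. We may therefore replace $K_2$ by $\widetilde K_2$. With $L=1-\Delta_x-\Delta_y$, the kernel of the integrand is then
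\[
e^{ir(L-1)}\widetilde K_2=-i\partial_r\big(e^{ir(L-1)}L^{-1}\widetilde K_2\big)+e^{ir(L-1)}L^{-1}(1+i\partial_r)\widetilde K_2 .
\]
So it suffices to bound $L^{-1}\widetilde K_2$ and $L^{-1}\partial_r\widetilde K_2$ in $L^2(\R^6)$. Since $(1+|\xi|^2)^{-1}\in L^2(\R^3)$, every kernel $K$ satisfies
\[
\|L^{-1}K\|_{L^2}\le\|(1-\Delta_y)^{-1}K\|_{L^2}\le C\|K\|_{L^2_xL^1_y}.
\]
Now
\[
\widetilde K_2(x,x-y)=\int V_N(y,z)\,u(x)u(x-y)|u(x-z)|^2\dd z,
\]
so Minkowski's inequality and Theorem \ref{thm:Hartree} give
\[
\|\widetilde K_2\|_{L^2_xL^1_y}+\|\partial_r\widetilde K_2\|_{L^2_xL^1_y}\le C\|u\|_{L^\infty}^3\big(\|u\|_{L^2}+\|\partial_ru\|_{L^2}\big)\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bog}]
{\bf Step 1: Well-posedness.} This step is standard (cf.\ \cite{GV,LNS}), and its constants $c$ may depend on $N$. For any solution, \eqref{eq:crude} shows that $\|\1^{\le m}\Phi(t)\|^2$ varies on $[0,T]$ by at most $c(m+1)d_m$, where
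\[
d_m=\int_0^T\sum_{|n-m|\le2}\|\psi_n(s)\|^2\dd s .
\]
Since $\sum_md_m<\infty$, we have $\liminf_m(m+1)d_m=0$. Thus solutions conserve the norm, and in particular they are unique.

For $\Phi_0\in\Ffin$ and large $m$, let $\Phi_m$ be its evolution under $\1^{\le m}\bH\1^{\le m}$, which is a bounded perturbation of $\1^{\le m}\dG(-\Delta)$. By \eqref{eq:crude},
\[
\partial_t\|(\cN+1)^2\Phi_m\|^2\le c\|(\cN+1)^2\Phi_m\|^2,
\]
so $\|(\cN+1)^2\Phi_m\|$ is bounded uniformly in $m$. For $m'>m$, Duhamel's formula then gives
\[
\|\Phi_{m'}(t)-\Phi_m(t)\|\le\int_0^t\|\1(\cN>m)\bK\Phi_m\|\dd s=O(m^{-1}).
\]
The limit of $\Phi_m$ is a solution, and $(\cN+1)^2\Phi(t)$ is bounded on $[0,T]$. General data follow by density.

\medskip
\noindent{\bf Step 2: Action on creation and annihilation operators.} Let $f,g\in C([0,t];L^2)$ solve
\begin{equation}\label{eq:lin}
i\partial_sf=(h+K_1)f-K_2\overline g,\qquad i\partial_sg=(h+K_1)g-K_2\overline f,
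\end{equation}
and let $b=a(f)+a^*(g)$. The canonical commutation relations give
\[
[\bH,b]=-a\big((h+K_1)f-K_2\overline g\big)+a^*\big((h+K_1)g-K_2\overline f\big)=i\partial_sb .
\]
For $\Phi_0\in\Ffin$, the vector $b(s)\cU(s)\Phi_0$ is bounded by Step 1, and so it is a solution of the Bogoliubov equation. By uniqueness,
\begin{equation}\label{eq:intertwine}
b(t)\,\cU(t)\Phi_0=\cU(t)\,b(0)\Phi_0 .
\end{equation}
The pair $(f,g)=(u,0)$ solves \eqref{eq:lin}, because $K_1u=K_2\overline u=0$. Hence $\cU(t)$ maps $\cF_+(0)\cap\Ffin$, and by density all of $\cF_+(0)$, into $\cF_+(t)$.

\medskip
\noindent{\bf Step 3: The one-body flow.} Fix $t\in[0,T]$ and put $A(s)=e^{-is\Delta}(v+K_1)e^{is\Delta}$. For an operator $F$, define $\overline F$ by $\overline Ff=\overline{F\overline f}$. Let $F(s)$ and $G(s)$, $0\le s\le t$, be the bounded operators that solve, in the strong sense,
\[
i\partial_sF=AF-B\overline G,\qquad i\partial_sG=AG-B\overline F,\qquad F(t)=1,\quad G(t)=0 .
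\]
By \eqref{eq:Kop} this is a linear system with bounded coefficients, so $\|F\|+\|G\|+\|\partial_sF\|\le C$. With $D(s)=\int_t^sB(r)\dd r$, an integration by parts gives
\[
iG(s)=-D(s)\overline F(s)+\int_t^s\big(AG+D\,\partial_r\overline F\big)\dd r .
\]
Multiply on the right by a finite-rank orthogonal projection $E$. Lemma \ref{lem:kernel} yields
\[
\|G(s)E\|_\HS\le C+C\int_s^t\|G(r)E\|_\HS\dd r .
\]
By Gr\"onwall's lemma, and since $E$ is arbitrary, $\|G(0)\|_\HS\le C$.

\medskip
\noindent{\bf Step 4: Moments.} Let $(e_j)$ be an orthonormal basis of real functions. The pair $(f,g)=(e^{is\Delta}Fe_j,\,e^{is\Delta}Ge_j)$ solves \eqref{eq:lin}. So \eqref{eq:intertwine} gives, on $\Ffin$,
\[
a(e^{it\Delta}e_j)\,\cU(t)=\cU(t)\,b_j,\qquad b_j=a(F(0)e_j)+a^*(G(0)e_j).
\]
For an $n$-particle vector $\psi$ we have
\begin{align*}
\sum_j\|a(F(0)e_j)\psi\|^2&\le n\|F(0)\|^2\|\psi\|^2,\\
\sum_j\|a^*(G(0)e_j)\psi\|^2&\le(n+1)\|G(0)\|_\HS^2\|\psi\|^2 .
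\end{align*}
The bound \eqref{eq:moments} holds for $k=0$. Suppose that it holds for some $k$. Since $(e^{it\Delta}e_j)$ is an orthonormal basis and $b_j\Phi_0\in\Ffin$,
\begin{align*}
\|\cN^{(k+1)/2}\cU(t)\Phi_0\|^2&=\sum_j\|(\cN+1)^{k/2}a(e^{it\Delta}e_j)\,\cU(t)\Phi_0\|^2\\
&\le C_k^2\sum_j\|(\cN+1)^{k/2}b_j\Phi_0\|^2\le C_k'\|(\cN+1)^{(k+1)/2}\Phi_0\|^2 .
\end{align*}
This proves \eqref{eq:moments} for $k+1$.
\end{proof}

\section{Transformation of the many-body dynamics}\label{sec:transf}

We write $P_j$, $Q_j$ for $P$, $Q$ acting on the $j$-th variable. For $k\le3$ and $I\subset\{1,\dots,k\}$, define the projection
\[
\Pi_I=\prod_{j\in I}Q_j\prod_{j\in\{1,\dots,k\}\setminus I}P_j .
\]
These projections sum to the identity. If $A$ is a bounded operator on $L^2(\R^{3k})$ that commutes with permutations, its average over the particles is the operator
\[
\Av(A)=\binom Nk^{-1}\sum_{i_1<\dots<i_k}A_{i_1\dots i_k}\qquad\text{on }L^2_s(\R^{3N}).
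\]

We subtract the mean field from the interaction, setting
\[
Z(x,y,z)=W(x,y,z)-2v(x)-2v(y)-2v(z)+4\mu .
\]
For $r=2,3$ let $Z_r$ be the sum of the blocks $\Pi_IZ\Pi_{I'}$ with $|I|+|I'|=r$. Let $Z_4$ be the sum of those with $|I|+|I'|\ge4$.

\begin{lemma}[Transformed many-body dynamics]\label{lem:transf}
Let $\Phi(t)$ solve \eqref{eq:Bog}, and let $\bW=H_N-\dG(h)+\chi$. Then
\begin{equation}\label{eq:Duhamel}
\Big\|e^{-itH_N}J(0)\Phi_0-e^{i\int_0^t\chi}J(t)\Phi(t)\Big\|\le\int_0^t\|(\bW J-J\bB)\Phi(s)\|\dd s .
\end{equation}
Moreover,
\begin{equation}\label{eq:decomp}
\bW=\bW_2+\frac{(N-1)(N-2)}{6N}\Av(Z_3+Z_4)-\frac{3N-2}{N}\Av(v-\mu)+\frac{2\mu}{3N},
\end{equation}
where, with $a_0=a(u)$,
\begin{equation}\label{eq:W2}
\bW_2=N^{-2}\Big(\dG(K_1)\,a_0^{*2}a_0^2+\bK\,a_0^*a_0^3+a_0^{*3}a_0\,\bK^*\Big).
\end{equation}
\end{lemma}

\begin{proof}
The Hartree equation says that $i\partial_ta^*(u)=[\dG(h),a^*(u)]$. Hence $i\partial_t-\dG(h)$ commutes with $J$, and $i\partial_t(J\Phi)=\dG(h)J\Phi+J\bB\Phi$. It follows that
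\[
(H_N-i\partial_t)\,e^{i\int_0^t\chi}J\Phi=e^{i\int_0^t\chi}(\bW J-J\bB)\Phi,
\]
and Duhamel's formula gives \eqref{eq:Duhamel}.

Next, the definition of $Z$ gives
\[
\sum_{i<j<k}Z_{ijk}=\sum_{i<j<k}W_{ijk}-(N-1)(N-2)\dG(v)+4\binom N3\mu .
\]
Together with $\chi=(2N+3)\mu/3$, this shows that
\[
\bW=\frac1{N^2}\sum_{i<j<k}Z_{ijk}-\frac{3N-2}{N}\Av(v-\mu)+\frac{2\mu}{3N}.
\]
It remains to identify the blocks of $Z$ with $|I|+|I'|\le2$.

We have $P_2P_3WP_2P_3=2v(x_1)P_2P_3$ and $PvP=\mu P$, so $P_2P_3ZP_2P_3=0$. By symmetry, all blocks with $|I\cup I'|\le1$ vanish. In the remaining blocks with $|I|+|I'|\le2$, the projections $\Pi_I$ and $\Pi_{I'}$ differ in two variables. The one-body and constant terms of $Z$ then do not contribute, and we may replace $Z$ by $W$. Up to permutations, these blocks are as follows:
\begin{itemize}
\item three copies of $\Pi_{\{1,2\}}W\Pi_\emptyset=|K_2\otimes u\rangle\langle u^{\otimes3}|$, and their adjoints;
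\item six copies of $\Pi_{\{1\}}W\Pi_{\{2\}}$, whose kernel is $K_1(x,y')\,u(y)u(z)\,\overline{u(x')u(z')}$.
\end{itemize}
The second quantization formula
\[
\sum_{i<j<k}(Z_2)_{ijk}=\frac16\int Z_2(x,y,z;x',y',z')\,a_x^*a_y^*a_z^*a_{x'}a_{y'}a_{z'}
\]
now shows that the left side equals $N^2\bW_2$.
\end{proof}

\section{Operator bounds on Fock space}\label{sec:bounds}

\begin{lemma}[Error bound]\label{lem:error}
For $t\in[0,T]$ and $\Phi\in\cF_+(t)$,
\[
\|(\bW J-J\bB)\Phi\|\le C\eps\|(\cN+1)^{3/2}\Phi\|+C\eps^2\|(\cN+1)^2\Phi\| .
\]
\end{lemma}

The proof uses the fact that each factor $Q$ gains a factor $(\cN/N)^{1/2}$.

\begin{lemma}[Counting]\label{lem:count}
Let $k\le3$ and $0\le r\le4$. Let $A$ be a bounded operator on $L^2(\R^{3k})$ that commutes with permutations and satisfies $\Pi_IA\Pi_{I'}=0$ whenever $|I|+|I'|<r$. Then for all $\Phi\in\cF_+$,
\[
\|\Av(A)J\Phi\|\le C\|A\|\,N^{-r/2}\|(\cN+1)^{r/2}\Phi\| .
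\]
\end{lemma}

\begin{proof}
Let $\cN_+=\sum_{j=1}^NQ_j$. If a symmetric function $\Psi$ lies in the spectral subspace $\{\cN_+\le m\}$ with $m\le N$, then for $\ell=|I|$,
\[
\|\Pi_I\Psi\|^2\le\|Q_1\cdots Q_\ell\Psi\|^2=\binom N\ell^{-1}\Big\langle\Psi,\binom{\cN_+}{\ell}\Psi\Big\rangle\le\Big(\frac mN\Big)^\ell\|\Psi\|^2 .
\]
Write $\Phi=(\psi_n)$ and $\Theta_n=\Av(A)J\psi_n$. We have $\cN_+=n$ on $J\psi_n$, so $\Theta_n$ lies in the subspace $\{|\cN_+-n|\le3\}$. Using the symmetry of both vectors and the above bound with $m=\min\{n+3,N\}$, we get
\begin{align*}
\|\Theta_n\|^2=\langle\Theta_n,A_{1\dots k}J\psi_n\rangle&\le\|A\|\sum_{|I|+|I'|\ge r}\|\Pi_I\Theta_n\|\,\|\Pi_{I'}J\psi_n\|\\
&\le4^k\|A\|\Big(\frac{n+3}N\Big)^{r/2}\|\Theta_n\|\,\|\psi_n\| .
\end{align*}
Since $\Theta_n\perp\Theta_{n'}$ for $|n-n'|>6$, we have $\|\sum_n\Theta_n\|^2\le7\sum_n\|\Theta_n\|^2$, and the claim follows.
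\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:error}]
We go through the terms of \eqref{eq:decomp}.

\medskip
\noindent{\bf Quadratic terms.} Let $\psi\in\cF_+$ have $n$ particles, and put $m=\max\{N-n,0\}$. The operators $\dG(K_1)$, $\bK$ and $\bK^*$ commute with $a_0$ and $a_0^*$, and $a_0\psi=0$. So \eqref{eq:J} and \eqref{eq:W2} give
\begin{align*}
\bW_2J\psi={}&\frac{m(m-1)}{N^2}\,J\dG(K_1)\psi+\frac{(m-2)\sqrt{m(m-1)}}{N^2}\,J\bK\psi\\
&+\frac{m\sqrt{(m+1)(m+2)}}{N^2}\,J\bK^*\psi .
\end{align*}
Each of the three coefficients differs from $1$ by at most $C(n+1)/N$. Each of the three terms maps different sectors to orthogonal vectors. By \eqref{eq:crude} and $N^{6\beta-1}=\eps^2$,
\[
\|(\bW_2J-J\bB)\Phi\|\le C\eps^2\|(\cN+1)^2\Phi\| .
\]

\medskip
\noindent{\bf Higher terms.} By \eqref{eq:W} and \eqref{eq:Kop} we have $\|Z_4\|\le CN^{6\beta}$. In each block of $Z_3$, one of the two projections contains at least two factors $P$. Hence $\|Z_3\|\le C\|ZP_2P_3\|\le C\|WP_2P_3\|+C$. Since
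\[
\|WP_2P_3\|^2\le\|W\|_{L^\infty}\|P_2P_3WP_2P_3\|\le2\|W\|_{L^\infty}\|v\|_{L^\infty},
\]
we obtain $\|Z_3\|\le CN^{3\beta}$. Lemma \ref{lem:count} with $r=3$ and $r=4$ now gives
\begin{align*}
N\|\Av(Z_3)J\Phi\|&\le C\eps\|(\cN+1)^{3/2}\Phi\|,\\
N\|\Av(Z_4)J\Phi\|&\le C\eps^2\|(\cN+1)^2\Phi\| .
\end{align*}

\medskip
\noindent{\bf One-body and constant terms.} Since $P(v-\mu)P=0$, Lemma \ref{lem:count} applies with $k=r=1$. The last two terms of \eqref{eq:decomp} therefore contribute at most $CN^{-1/2}\|(\cN+1)^{1/2}\Phi\|$. As $N^{-1/2}\le\eps$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

\subsection{Step 1: Initial states with few excitations}

This step serves for both theorems. Note that $\eps\le1$ because $\beta<1/6$. Let $\Phi_0$ satisfy \eqref{eq:Phi0}, let $\Psi_{N,0}=J(0)\Phi_0$, and let $1\le M\le\eps^{-2}$. Define
\[
\Phi'(t)=\cU(t)\1^{\le M}\Phi_0,\qquad\Psi'(t)=e^{-itH_N}J(0)\1^{\le M}\Phi_0 .
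\]
Both evolutions preserve norms, so
\begin{equation}\label{eq:tail}
\|\Phi(t)-\Phi'(t)\|+\|\Psi_N(t)-\Psi'(t)\|\le2\|\1(\cN>M)\Phi_0\|\le CM^{-1/2}.
\end{equation}
By Theorem \ref{thm:Bog} and \eqref{eq:Phi0}, we have $\Phi'(t)\in\cF_+(t)$ and
\begin{equation}\label{eq:momM}
\|(\cN+1)^{k/2}\Phi'(t)\|\le CM^{(k-1)/2},\qquad k=1,3,4 .
\end{equation}
Inserting Lemma \ref{lem:error} and \eqref{eq:momM} into \eqref{eq:Duhamel}, we find
\begin{equation}\label{eq:main}
\Big\|\Psi'(t)-e^{i\int_0^t\chi}J(t)\Phi'(t)\Big\|\le C\big(\eps M+\eps^2M^{3/2}\big)\le C\eps M .
\end{equation}

\subsection{Step 2: Conclusion of Theorem \ref{thm:1}}

Write $\Psi_{N,0}=J(0)\Phi_0$ with $\Phi_0\in\1^{\le N}\cF_+(0)$. Then $\Phi_0$ satisfies \eqref{eq:Phi0}, because
\[
\langle\Phi_0,\cN\Phi_0\rangle=\Tr\big(Q(0)\gamma^{(1)}_{\Psi_{N,0}}Q(0)\big).
\]
Fix $t$. Let $A$ be a self-adjoint operator on $L^2(\R^3)$ with $\|A\|\le1$, and let $X=\Av(A-\langle u,Au\rangle)$. Then $\|X\|\le2$ and
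\[
\Tr\Big(A\big(N^{-1}\gamma^{(1)}_{\Psi_N}-P\big)\Big)=\langle\Psi_N,X\Psi_N\rangle .
\]
Lemma \ref{lem:count} with $k=r=1$ and \eqref{eq:momM} give $\|XJ\Phi'\|\le CN^{-1/2}\le C\eps$. By \eqref{eq:main}, it follows that $\|X\Psi'\|\le C\eps M$. With $\Psi''=\Psi_N-\Psi'$ we have
\[
\langle\Psi_N,X\Psi_N\rangle=\langle\Psi_N,X\Psi'\rangle+\langle X\Psi',\Psi''\rangle+\langle\Psi'',X\Psi''\rangle,
\]
and so, by \eqref{eq:tail},
\[
|\langle\Psi_N,X\Psi_N\rangle|\le C\big(\eps M+M^{-1}\big).
\]
Choosing $M=\eps^{-1/2}$ and taking the supremum over $A$, we get
\[
\Tr\big|N^{-1}\gamma^{(1)}_{\Psi_N}-P\big|\le C\eps^{1/2}=CN^{-(1-6\beta)/4}.
\]
Finally, by Theorem \ref{thm:Hartree},
\[
\Tr\big|P-|\varphi\rangle\langle\varphi|\big|\le2\|u-\varphi\|_{L^2}\le CN^{-\beta}.
\]
The triangle inequality completes the proof. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

The map $J(t)$ is a contraction on $\cF_+(t)$. Hence \eqref{eq:tail} and \eqref{eq:main} give
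\[
\Big\|\Psi_N(t)-e^{i\int_0^t\chi}J(t)\Phi(t)\Big\|\le C\big(\eps M+M^{-1/2}\big).
\]
For $M=\eps^{-2/3}$ the right side is at most $C\eps^{1/3}$, whose square is $CN^{-(1-6\beta)/3}$. \qed

\end{document}
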